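\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{leer}[prop]{}

\newcommand{\Topb}{\mathcal{T}\!op^{\ast}}
\newcommand{\Topw}{\mathcal{T}\!op^{w}}
\newcommand{\Mon}{\mathcal{M}on}
\newcommand{\Monw}{\mathcal{M}on^{w}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\en}{\mathrm{end}}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title[The classifying space adjunction]{Moore path cocycles and the classifying space adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vogt's theorem that the classifying space functor on topological monoids is left adjoint up to homotopy to the Moore loop space functor, and of the resulting adjunction between the localizations at the genuine homotopy equivalences. We regard a homomorphism into a Moore loop space as a cocycle. One triangle identity then follows from the contractibility of the bar construction $EM$, and the other from the contractibility of the path space. The proof needs no $CW$ hypothesis, no quasifibrations, and no delooping theorem for grouplike monoids.
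\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are $k$-spaces, with no separation axiom, and products, subspaces and function spaces are formed accordingly. We write $\Topb$ for based spaces and $\Mon$ for topological monoids, based at the unit $e$. An object is \emph{well-pointed} if its base point inclusion is a closed cofibration; such objects form the full subcategories $\Topw$ and $\Monw$. Morphism sets carry the function space topology, and a homotopy of morphisms is a path of morphisms. A morphism is a \emph{weak equivalence} if it is a genuine homotopy equivalence of the underlying unbased spaces.

Our subject is the pair consisting of the classifying space functor $B:\Mon\to\Topb$ and the Moore loop space functor $\Omega':\Topb\to\Mon$, together with the evaluation map $\ev:B\Omega'X\to X$. Let $\varepsilon:WM\to M$ be the Boardman--Vogt resolution. The category $\scH\Monw$ has the well-pointed monoids as objects, and its morphisms from $M$ to $N$, the \emph{unitary homotopy homomorphisms}, are the homomorphisms $WM\to WN$. All these constructions are recalled below. We reprove the following results of Vogt.

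\begin{theo}[{\cite[Theorems 1.6 and 4.4]{Vogt}}]\label{main}
For $M\in\Monw$ and $X\in\Topw$ the map
\[
\lambda:\Mon(WM,W\Omega'X)\longrightarrow\Topb(BWM,X),\qquad f\mapsto \ev\circ B\varepsilon\circ Bf,
\]
is a homotopy equivalence. It is natural with respect to based maps and unitary homotopy homomorphisms, so that $B$ and $\Omega'$ induce an adjunction up to homotopy $\scH\Monw\rightleftarrows\Topw$.
\end{theo}

Arbitrary base points are handled by the functor $V$ which attaches a whisker.

\begin{theo}[{\cite[Theorems 1.3, 4.5 and 4.6]{Vogt}}]\label{derived}
For $M\in\Mon$ and $X\in\Topb$ there is a natural homotopy equivalence
\[
\Mon(WVM,WV\Omega'VX)\longrightarrow\Topb(VBWVM,VX).
\]
The localizations of $\Mon$ and $\Topb$ at the weak equivalences exist, and the total left derived functors of $B$ and $\Omega'$ form an adjoint pair
\[
\Ho B:\Ho\Mon\rightleftarrows\Ho\Topb:\Ho\Omega'.
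\]
\end{theo}

The idea is as follows. Let a monoid $A$ act on a based space $Y$. A \emph{cocycle} assigns to each $a\in A$ a Moore path $c(a)$ from $\ast$ to $a\cdot\ast$ such that $c(ab)=c(a)+a\cdot c(b)$. For the trivial action this is a homomorphism $A\to\Omega'Y$. The formula for $\ev$ turns every cocycle into an equivariant map $EA\to Y$. Now let $A=WM$ and let $Y$ be contractible. Then cocycles exist and are unique up to homotopy, and so are equivariant maps $EA\to Y$. Taking $Y=EA$ we obtain the unit of the adjunction and one triangle identity. Taking for $Y$ the path space of $X$ we obtain the other.

In \cite{Vogt} the first identity is derived from an explicit family of piecewise linear paths in simplices, a non-unital version of $W$, and a double induction over a fat realization \cite[4.9--4.14]{Vogt}. The second one depends on the reduced singular functor and on the theorem that $M\simeq\Omega BM$ for grouplike $M$ \cite[4.16--4.18]{Vogt}. None of these occurs here. Our proof rests on the basic properties of cofibrations and fibrations listed in \ref{facts}.

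There are several related results. For grouplike monoids, statements about homotopy classes go back to Fuchs \cite{Fuchs} and Brinkmeier \cite{Brink}. Vogt points out that work of Fiedorowicz \cite{Fied} shortens his argument if one is content with weak homotopy equivalences. In that setting Klein and Tilson \cite[Section 3]{KT} sketch a cell induction for grouplike monoids; it uses $M\simeq\Omega BM$, the theorem of James, and the fact that $B$ preserves homotopy pushouts. Tsutaya \cite{Tsu} works with the tower of spaces of $A_n$-maps $G\to G'$ and shows that they are weakly homotopy equivalent to spaces of based maps $B_nG\to BG'$, for well-pointed monoids with $G$ of $CW$ type and $G'$ grouplike.

\begin{rema}
Much of our equipment is borrowed. The monoid $L(N,Y)$ of \ref{cocycles} is, for $Y=EN$, the monoid from which Vogt builds his unit \cite[4.9]{Vogt}. Formula (B) is the usual evaluation formula \cite[4.8]{Vogt} (see also \cite[\S15]{May}) with an action inserted. Lemma \ref{unique} is the classical uniqueness argument for maps into a universal bundle. Sections 2 and 3 reprove what we need of \cite[Sections 2 and 3]{Vogt}, by Vogt's kind of induction and standard arguments of Quillen \cite{Qu} and K.~Brown \cite{Brown}. What we have not found in the literature is the derivation of both triangle identities from contractibility alone, Propositions \ref{first} and \ref{second}.
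\end{rema}

Section 2 contains the lifting property of $WM$, Section 3 its formal consequences, and Section 4 the proof of the adjunction. For Theorem \ref{main} the reader may skip \ref{Q} and \ref{local}.

\section{The Boardman--Vogt resolution}

\begin{leer}\label{facts}
\textbf{Cofibrations and fibrations.} A \emph{trivial fibration} is a Hurewicz fibration which is a homotopy equivalence. For morphisms of $\Mon$ or $\Topb$ the term refers to the underlying map. We use the following standard facts \cite{Strom1,Strom2}; for the setting of $k$-spaces see also \cite[Chapter 4]{MS}.
\begin{enumerate}
\item A map is a trivial fibration if and only if it has the right lifting property for all closed cofibrations. Hence trivial fibrations are stable under pullback, and maps into a contractible space extend along closed cofibrations.
\item Closed cofibrations are stable under pushout and countable composition. If $J'\subset J$ and $K'\subset K$ are closed cofibrations, so is $J'\times K\cup J\times K'\subset J\times K$.
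\item For any map $p:Y\to Z$ let $T=\{(y,w)\in Y\times Z^I;\ w(0)=p(y)\}$. The maps $p_0(y,w)=y$ and $p_1(y,w)=w(1)$ are Hurewicz fibrations. The constant paths define a homotopy equivalence $j:Y\to T$ with $p_0j=\id$ and $p_1j=p$.
\end{enumerate}
\end{leer}

\begin{defi}
An object $A$ of $\Mon$ or $\Topb$ is \emph{cofibrant} if it is well-pointed and every morphism $A\to N'$ lifts, in that category, through every trivial fibration $N\to N'$.
\end{defi}

By \ref{facts}(1), every well-pointed space is cofibrant in $\Topb$.

\begin{leer}
\textbf{The $W$-construction.} For a monoid $M$ and $n\ge1$ let $C_n=M^n\times I^{n-1}$ be the space of words $(x_1,t_1,x_2,\dots,t_{n-1},x_n)$, and let $C_0$ consist of the empty word. The space $WM$ is the quotient of $\coprod_n C_n$ by two rules:
\begin{enumerate}
\item[(a)] if $t_i=0$, replace $x_i,t_i,x_{i+1}$ by $x_ix_{i+1}$;
\item[(b)] if $x_i=e$, replace $t_{i-1},x_i,t_i$ by $\max(t_{i-1},t_i)$.
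\end{enumerate}
In (b) we think of $t_0=t_n=1$ as unwritten entries at the two ends. The product is $[z'][z'']=[z',1,z'']$, and the empty word is the unit. The natural homomorphism $\varepsilon:WM\to M$ multiplies the letters. It is a weak equivalence: $x\mapsto[x]$ is a section, and scaling all $t_i$ to $0$ gives the required homotopy.
\end{leer}

\begin{prop}\label{Wcof}
If $M$ is well-pointed, $WM$ is a cofibrant monoid.
\end{prop}

\begin{proof}
Call a word \emph{reduced} if neither rule applies. Applying first (a) and then (b) as often as possible produces a reduced word, and the result is the same for words related by either rule. So each $a\in WM$ has a unique reduced representative. Its number $|a|$ of letters satisfies $|ab|=|a|+|b|$.

Let $W_n=\{a;\ |a|\le n\}$, and let $D_n\subset C_n$ consist of the words which are not reduced. Then $WM$ is the colimit of the $W_n$, and $W_n$ is obtained from $W_{n-1}$ by attaching $C_n$ along $D_n$. The attaching map is given by (a) and (b) on finitely many closed pieces. Since $W_0=\{e\}$ and each $D_n\subset C_n$ is a closed cofibration, $WM$ is well-pointed by \ref{facts}(2).

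Let $f:WM\to N'$ be a homomorphism and $N\to N'$ a trivial fibration of monoids. Starting with $g(e)=e$, suppose we have a continuous lift $g:W_{n-1}\to N$ of $f$ such that $g(ab)=g(a)g(b)$ whenever $|ab|\le n-1$. Prescribe a lift on part of $C_n$ by
\[
z\mapsto g[z]\ \text{ on }D_n,\qquad (z',1,z'')\mapsto g[z']\,g[z'']\ \text{ on each face }t_i=1.
\]
These prescriptions agree on overlaps because $g$ is multiplicative on $W_{n-1}$. Their domains are closed, and their union
\[
\{\text{some }x_i=e\}\times I^{n-1}\ \cup\ M^n\times\partial I^{n-1}
\]
is included in $C_n$ by a closed cofibration. So the lift extends over $C_n$. By the first prescription it extends $g$ to $W_n$, and by the second $g(ab)=g(a)g(b)$ holds for $|ab|=n$.
\end{proof}

\begin{leer}
\textbf{Whiskers.} For a based space $X$ let $VX$ be $X\sqcup I$ with $1\in I$ glued to the base point, and base it at $0$. It is well-pointed, and collapsing $I$ is a natural weak equivalence $q:VX\to X$. If $M$ is a monoid, so is $VM$: elements of $I$ are multiplied by taking the maximum, and they act as the identity on $M$ from both sides. Then $q$ is a homomorphism.
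\end{leer}

\section{Mapping spaces and localizations}

In this section $\scC$ and $\scD$ each stand for $\Mon$ or $\Topb$. For an object $N$ and an unbased space $K$, the function space $N^K$ with its pointwise structure is again an object. Morphisms $A\to N^K$ correspond to maps $K\to\scC(A,N)$.

\begin{prop}\label{invar}
If $A$ is cofibrant and $p:N\to N'$ is a weak equivalence, then $p_\ast:\scC(A,N)\to\scC(A,N')$ is a homotopy equivalence. A weak equivalence between cofibrant objects is a homotopy equivalence in $\scC$.
\end{prop}

\begin{proof}
Assume first that $p$ is a trivial fibration, and let $K'\subset K$ be a closed cofibration. By \ref{facts}(1),(2) and the exponential law, the morphism
\[
N^K\longrightarrow N^{K'}\times_{(N')^{K'}}(N')^K
\]
is a trivial fibration. Morphisms from $A$ lift through it, which says that $p_\ast$ has the right lifting property for $K'\subset K$. So $p_\ast$ is a trivial fibration.

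For a general weak equivalence, the maps $j$, $p_0$, $p_1$ of \ref{facts}(3) are morphisms of $\scC$, and $p_0$, $p_1$ are trivial fibrations. From $p_{0\ast}j_\ast=\id$ we see that $j_\ast$ is a homotopy equivalence, hence so is $p_\ast=p_{1\ast}j_\ast$. The last statement follows by the Yoneda lemma in the category of cofibrant objects and homotopy classes.
\end{proof}

\begin{leer}\label{Q}
\textbf{The categories $\scH\scC$.} Put $(Q,r)=(WV,\,q\varepsilon)$ on $\Mon$ and $(Q,r)=(V,q)$ on $\Topb$. So $r_A:QA\to A$ is a natural weak equivalence with cofibrant source. Let $\scH\scC$ have the objects of $\scC$ and the morphism spaces $\scC(QA,QN)$. Let $\Ho\scC=\pi_0\scH\scC$, and define $\gamma:\scC\to\Ho\scC$ by $\gamma(f)=[Qf]$. A continuous functor $F:\scC\to\scD$ induces a functor $\scH\scC\to\scH\scD$ by $A\mapsto FQA$ and $g\mapsto QFg$, and hence a functor $\Ho F:\Ho\scC\to\Ho\scD$.

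Here \emph{continuous} means continuous on morphism spaces. All functors $W$, $V$, $B$, $E$, $\Omega'$ in this paper are continuous, by the exponential law and because products with a $k$-space preserve quotient maps.
\end{leer}

\begin{prop}\label{local}
The functor $\gamma$ is the localization of $\scC$ at the weak equivalences, and $\Ho F$ is the total left derived functor of $F$.
\end{prop}

\begin{proof}
If $f$ is a weak equivalence so is $Qf$, and $\gamma(f)$ is invertible by \ref{invar}. Since $r_A\circ Qr_A=r_A\circ r_{QA}$, the same proposition gives $Qr_A\simeq r_{QA}$. By naturality of $r$, every $g:QA\to QN$ therefore satisfies
\begin{equation}\tag{A}
[g]=\gamma(r_N)\,\gamma(g)\,\gamma(r_A)^{-1}.
\end{equation}
Let $S$ be a functor on $\scC$ which inverts weak equivalences. It identifies homotopic morphisms, because the two evaluations $N^I\to N$ have the weak equivalence $N\to N^I$ as a common section. So $\bar S[g]=S(r_N)S(g)S(r_A)^{-1}$ defines a functor with $\bar S\gamma=S$, and by (A) it is the only one.

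We have $\Ho F\circ\gamma=\gamma FQ$. Given $T:\Ho\scC\to\Ho\scD$ and a natural transformation $\xi:T\gamma\to\gamma F$, we must find a unique $\rho:T\to\Ho F$ with $\gamma F(r_A)\circ\rho_A=\xi_A$. The formula $\rho_A=\xi_{QA}\circ T(\gamma r_A)^{-1}$ gives a solution, natural by (A). Since $r_{QA}$ is a homotopy equivalence in $\scC$, the morphism $\gamma F(r_{QA})$ is invertible. So the condition determines $\rho_{QA}$, and naturality then determines $\rho_A$.
\end{proof}

\section{Classifying spaces, Moore loops and cocycles}

\begin{leer}\label{bar}
\textbf{The bar construction.} For a monoid $N$ let $EN=B(N,N,\ast)$ be the realization of the simplicial space with $n$-simplices $(a_0,\dots,a_n)\in N^{n+1}$, where $d_i$ multiplies $a_i$ and $a_{i+1}$ for $i<n$, the face $d_n$ omits $a_n$, and $s_i$ inserts $e$ after $a_i$. We write its points as $[a_0,\dots,a_n;t]$ with $t=(t_0,\dots,t_n)\in\Delta^n$. The base point is the vertex $e$, and
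\[
[e,a_0,\dots,a_n;(\tau,(1-\tau)t)],\qquad 0\le\tau\le1,
\]
contracts $EN$ to it. The monoid $N$ acts from the left on the entry $a_0$. The classifying space $BN=B(\ast,N,\ast)$ is the quotient of $EN$ by the relations $z\sim az$, and the projection $\pi:EN\to BN$ forgets $a_0$.

Suppose that $N$ is well-pointed. Let $S_n\subset N^n\times\Delta^n$ consist of the points $(a_1,\dots,a_n;t)$ with some $a_i=e$ or $t\in\partial\Delta^n$. This inclusion is a closed cofibration by \ref{facts}(2). The $n$-skeleton of $EN$ is obtained from the previous one by attaching $N\times(N^n\times\Delta^n)$ equivariantly along $N\times S_n$. For $BN$ one attaches $N^n\times\Delta^n$ along $S_n$, so $BN$ is well-pointed.
\end{leer}

\begin{leer}\label{paths}
\textbf{Moore paths.} A Moore path in $Y$ is a map $w:[0,\infty)\to Y$ together with a length $l(w)\ge0$ from which on $w$ is constant. We write $v+w$ for concatenation, $\en(w)$ for the end point, and $w|_\tau$ for the initial segment of length $\tau\le l(w)$. Maps and actions are applied to paths pointwise, keeping the length.

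For based $Y$ let $PY$ be the space of Moore paths starting at $\ast$, based at the path of length $0$. Passing to initial segments contracts it. The map $\en:PY\to Y$ is a Hurewicz fibration, since a homotopy can be lifted by appending its tracks. Its fibre over $\ast$ is the monoid $\Omega'Y$. If $Y$ is well-pointed, so is $\Omega'Y$ \cite[(11.3)]{DKP}; we need this only to regard $\Omega'Y$ as an object of $\Monw$ in Theorem \ref{main}. The evaluation map $\ev:B\Omega'Y\to Y$ is
\[
\ev[w_1,\dots,w_n;t]=(w_1+\dots+w_n)\Bigl(\sum_{i=1}^n t_i\,l(w_1+\dots+w_i)\Bigr).
\]
\end{leer}

Both theorems of the introduction come from the following one.

\begin{theo}\label{core}
For every cofibrant monoid $A$ and every based space $X$ the natural map
\[
\Lambda:\Mon(A,\Omega'X)\longrightarrow\Topb(BA,X),\qquad f\mapsto\ev\circ Bf,
\]
is a homotopy equivalence.
\end{theo}

\begin{proof}[Proof of Theorems \ref{main} and \ref{derived}]
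We have $\lambda=\Lambda\circ\varepsilon_\ast$, which is a homotopy equivalence by \ref{Wcof}, \ref{invar} and \ref{core}. Since $\varepsilon$ and $\ev$ are natural, $\lambda$ is natural for all homomorphisms $WM'\to WM$ and all based maps $X\to X'$. Any choice of homotopy inverses is then natural up to homotopy, continuously in these morphisms. This proves \ref{main}.

For \ref{derived} put $A=WVM$ and $Y=VX$, and consider
\[
\Mon(A,WV\Omega'Y)\xrightarrow{r_\ast}\Mon(A,\Omega'Y)\xrightarrow{\Lambda}\Topb(BA,Y)\xrightarrow{q^\ast}\Topb(VBA,Y).
\]
The first two maps are homotopy equivalences as before. So is the third, because $BA$ is well-pointed and hence $q:VBA\to BA$ is a based homotopy equivalence by \ref{invar}. All three are natural in $A$ and $Y$, so they are natural on $\scH\Mon$ and $\scH\Topb$. Now take path components and apply \ref{local}.
\end{proof}

It remains to prove Theorem \ref{core}.

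\begin{leer}\label{cocycles}
\textbf{Cocycles.} By an \emph{$N$-space} we mean a based space $Y$ with a continuous left action of the monoid $N$, which need not fix the base point. An \emph{$N$-map} is a based equivariant map. The space
\[
L(N,Y)=\{(a,w)\in N\times PY;\ \en(w)=a\cdot\ast\}
\]
is a monoid under $(a,v)(b,w)=(ab,\,v+a\cdot w)$. The projection $\alpha:L(N,Y)\to N$ is a homomorphism, and it is a pullback of $\en:PY\to Y$. Hence
\begin{center}
\emph{if $Y$ is contractible as a space, $\alpha$ is a trivial fibration.}
\end{center}
A \emph{cocycle} of $N$ in $Y$ is a map $c:N\to PY$ such that $a\mapsto(a,c(a))$ is a homomorphism $N\to L(N,Y)$. That is, $c(a)$ ends at $a\cdot\ast$, the path $c(e)$ has length $0$, and $c(ab)=c(a)+a\cdot c(b)$.

A cocycle determines an $N$-map $\hat c:EN\to Y$ by
\begin{equation}\tag{B}
\hat c\,[a_0,\dots,a_n;t]=c(a_0\cdots a_n)\Bigl(\sum_{i=0}^n t_i\,l_i\Bigr),\qquad l_i=l\bigl(c(a_0\cdots a_i)\bigr).
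\end{equation}
This is well defined: $d_i$ omits $l_i$ from the list $l_0,\dots,l_n$ and $s_i$ repeats it, while only $d_n$ changes the path, replacing it by its initial segment of length $l_{n-1}$. It is equivariant: replacing $a_0$ by $aa_0$ replaces the path $w$ by $c(a)+a\cdot w$ and adds $l(c(a))$ to each $l_i$.

Now let $\varphi:Y\to X$ be an $N$-map to a space with trivial action. Then $\varphi c:a\mapsto\varphi\circ c(a)$ is a homomorphism $N\to\Omega'X$, and
\begin{equation}\tag{C}
\varphi\circ\hat c=\ev\circ B(\varphi c)\circ\pi .
\end{equation}
Indeed, neither side depends on $a_0$, and for $a_0=e$ the formulas coincide.
\end{leer}

\begin{leer}
\textbf{The unit.} From now on $A$ is a cofibrant monoid. Since $EA$ is contractible, $\alpha:L(A,EA)\to A$ has a section in $\Mon$. In other words, there is a cocycle $u$ of $A$ in $EA$. We fix one and define the homomorphism
\[
\mu=\pi u:A\longrightarrow\Omega'BA
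\]
and the map
\[
\Gamma:\Topb(BA,X)\longrightarrow\Mon(A,\Omega'X),\qquad g\mapsto\Omega'g\circ\mu .
\]
We show that $\Gamma$ is homotopy inverse to $\Lambda$.
\end{leer}

\begin{lem}\label{unique}
Any two $A$-maps from $EA$ to a contractible $A$-space $Y$ are homotopic through $A$-maps.
\end{lem}

\begin{proof}
On the $0$-skeleton $A$ both maps are $a\mapsto a\cdot\ast$, and we take the constant homotopy. Suppose the homotopy is defined on the $(n-1)$-skeleton. In the notation of \ref{bar}, its values at the points with $a_0=e$ are prescribed on
\[
S_n\times I\ \cup\ A^n\times\Delta^n\times\partial I\ \subset\ A^n\times\Delta^n\times I .
\]
This is a closed cofibration and $Y$ is contractible, so there is an extension $h$ to $A^n\times\Delta^n\times I$. Then $(a_0,z)\mapsto a_0\cdot h(z)$ extends the homotopy equivariantly over the $n$-skeleton.
\end{proof}

\begin{prop}\label{first}
$\Lambda\circ\Gamma\simeq\id$.
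\end{prop}

\begin{proof}
By Lemma \ref{unique}, $\hat u:EA\to EA$ is homotopic to the identity through $A$-maps. Such a homotopy descends to a based homotopy on $BA$. By (C) with $\varphi=\pi$, the map induced by $\hat u$ is $\ev\circ B\mu$. Thus $\ev\circ B\mu\simeq\id_{BA}$, and naturality of $\ev$ gives
\[
\Lambda\Gamma(g)=\ev\circ B\Omega'g\circ B\mu=g\circ\ev\circ B\mu\simeq g,
\]
continuously in $g$.
\end{proof}

\begin{prop}\label{second}
$\Gamma\circ\Lambda\simeq\id$.
\end{prop}

\begin{proof}
The monoid $G=\Omega'X$ acts on $PX$ by $v\cdot w=v+w$, and $\en:PX\to X$ is a $G$-map for the trivial action on $X$. For a loop $w$ let $s(w)$ be the Moore path in $PX$ which runs through the initial segments of $w$:
\[
s(w)(\tau)=w|_\tau,\qquad 0\le\tau\le l(w).
\]
Then $s(v+w)=s(v)+v\cdot s(w)$, and $s$ is a cocycle of $G$ in $PX$. Since $\en\circ s(w)=w$, formula (C) gives $\en\circ\hat s=\ev\circ\pi$.

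Put $L=L(G,PX)$. The two homomorphisms
\[
\alpha,\beta:L\to G,\qquad \alpha(w,\omega)=w,\qquad\beta(w,\omega)=\en\circ\omega,
\]
have the common section $\sigma(w)=(w,s(w))$. Apply $\Mon(A,-)$. Since $PX$ is contractible, $\alpha_\ast$ is a homotopy equivalence by \ref{cocycles} and \ref{invar}. So its section $\sigma_\ast$ is a homotopy inverse, and
\[
\beta_\ast\simeq\beta_\ast\sigma_\ast\alpha_\ast=\alpha_\ast .
\]

For a homomorphism $f:A\to G$, the based map $\psi=\hat s\circ Ef:EA\to PX$ satisfies $\psi(az)=f(a)\cdot\psi(z)$. As $u$ is a cocycle, we obtain a continuous map
\[
\theta:\Mon(A,G)\to\Mon(A,L),\qquad\theta(f)(a)=\bigl(f(a),\ \hat s\circ Ef\circ u(a)\bigr).
\]
Clearly $\alpha_\ast\theta=\id$. Moreover $\beta_\ast\theta=\Gamma\Lambda$, because
\[
\en\circ\hat s\circ Ef\circ u(a)=\ev\circ Bf\circ\pi\circ u(a)=\Lambda(f)\circ\mu(a).
\]
Hence $\Gamma\Lambda=\beta_\ast\theta\simeq\alpha_\ast\theta=\id$.
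\end{proof}

Propositions \ref{first} and \ref{second} prove Theorem \ref{core}, and with it Theorems \ref{main} and \ref{derived}.

\end{document}
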